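\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\pc}[1]{\langle #1\rangle}

\title{Avoidability of binary formulas through run lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ochem and Rosenfeld determined by computer which formulas with at most two variables are $2$-avoidable, and which of the minimal ones are avoided by exponentially many binary words. We give a proof that can be checked by hand. It studies a binary word through the lengths of its runs. This replaces every backtracking search by a short argument and reduces the polynomial formulas to overlap-free words. We also add one degenerate formula to the list of maximally $2$-unavoidable formulas.
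\end{abstract}

\section{Introduction}

A \emph{formula}, in the sense of Cassaigne~\cite{Cas}, is a finite set of words over variables $A,B,\dots$, called \emph{fragments} and separated by dots. We assume that every variable appears at least twice and that no fragment is a factor of another. An \emph{occurrence} of a formula in a word $w$ is a non-erasing morphism sending every fragment to a factor of $w$. If there is none, $w$ \emph{avoids} the formula. A formula is \emph{$2$-avoidable} if an infinite binary word avoids it. It is then \emph{polynomial} or \emph{exponential} according to the growth of the number of binary words of length $n$ that avoid it.

A formula $f$ \emph{divides} $g$ if a non-erasing morphism sends every fragment of $f$ to a factor of a fragment of $g$. Every word avoiding $f$ then avoids $g$. Minimality and maximality refer to divisibility among \emph{binary} formulas, those with at most two variables. Formulas that divide each other are identified. The \emph{symmetries} are reversal and the exchange of $A$ and $B$.

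\begin{theorem}[Ochem and Rosenfeld~\cite{OR}]\label{main}
Up to symmetry, the maximally $2$-unavoidable binary formulas are
{\small\[
\begin{array}{lll}
U_1=AAB.ABA.ABB.BBA.BAB.BAA & U_2=AAB.ABBA & U_3=AAB.BBAB\\
U_4=AAB.BBAA & U_5=AAB.BABB & U_6=AAB.BABAA\\
U_7=ABA.ABBA & U_8=AABA.BAAB & U_9=AABA.ABAA.
\end{array}
\]}
The minimally $2$-avoidable ones are the polynomial formulas
{\small\[
P_1=AA.ABA.ABBA\qquad P_2=ABA.AABB\qquad P_3=AABA.ABB.BBA
\]}
and the exponential formulas
{\small\[
\begin{array}{lll}
E_1=AA.ABA.BABB & E_2=AA.ABB.BBAB & E_3=AA.ABAB.BB\\
E_4=AA.ABBA.BAB & E_5=AAB.ABB.BBAA & E_6=AAB.ABBA.BAA\\
E_7=AABB.ABBA & E_8=ABAB.BABA & E_9=AABA.BABA\\
E_{10}=AAA & E_{11}=ABA.BAAB.BAB & E_{12}=AABA.ABAA.BAB\\
E_{13}=AABA.ABAA.BAAB & E_{14}=ABAAB.
\end{array}
\]}
\end{theorem}

The formula $U_9$ is not listed in~\cite{OR}. A recurrent word avoids it if and only if it avoids $AA$, so no avoidability index is affected. However, it divides none of $U_1,\dots,U_8$, so the definitions require it.

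The proof in~\cite{OR} is the only one we know. It treats $U_1,\dots,U_8$ by backtracking, through words of length up to $90$. For the polynomial formulas it uses more backtracking, computed sets of factors of length $100$, and Cassaigne's algorithm. For the exponential formulas it checks fourteen uniform morphisms by computer. We use no computation. We rely on the following results, which all predate~\cite{OR}.

\begin{theorem}\label{known}\
\begin{enumerate}
\item[(a)] The Thue--Morse word $\tm$, the fixed point of $\mu:0\mapsto01$, $1\mapsto10$, is overlap-free. Every bi-infinite overlap-free binary word has the same factors as $\tm$~\cite{Thue,GH}.
\item[(b)] Only polynomially many binary words have no factor of exponent at least $7/3$~\cite{KS}.
\item[(c)] There are exponentially many square-free ternary words, and exponentially many cube-free binary words~\cite{Bra}.
\item[(d)] Exponentially many binary words have no square other than $00$, $11$, $0101$~\cite{RSW}.
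\item[(e)] Exponentially many binary words avoid the pattern $AABBCABBA$~\cite{O06,O10}.
\end{enumerate}
\end{theorem}

Items (c) and (e) amount to the exponential growth of $E_{10}$ and $E_7$. We do not reprove these two earlier cases, and the published proofs of (d) and (e) use computer checks.

Several ingredients come from~\cite{OR}: the five words of Section~\ref{poly}, described there as morphic images of a ternary word; the formula $\Phi$ below; the link between $E_9$ and words with three squares; and the morphisms of Sections~\ref{sZ}--\ref{sV}, one of which goes back to~\cite{O06}. We recode these morphisms so that they can be verified by hand, and two of them now serve for two formulas each. Obtaining exponential growth from optional local changes, as in Section~\ref{sX}, is a standard idea, used for instance in~\cite{KS,RSW}.

Section~\ref{lem} contains four lemmas. Sections~\ref{poly}, \ref{expo} and~\ref{unav} treat the polynomial, exponential and $2$-unavoidable formulas. Section~\ref{complete} shows that the lists are complete.

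\section{Useful lemmas}\label{lem}

Throughout, $w$ is a bi-infinite binary word, $c$ is a letter and $\bar c$ is the other letter. We identify variables with their images. A \emph{root} of $w$ is a non-empty word $B$ such that $BB$ is a factor of $w$. A \emph{run} is a maximal block of equal letters, and a \emph{single} is a run of length $1$.

Taking $A=B$ shows that a word avoiding a formula of Theorem~\ref{main} has no fifth power, and no fourth power unless the formula is $U_6$ or $E_{14}$. In particular, it has no periodic tail on either side. We use this constantly.

\begin{lemma}\label{compact}
Let $\mathcal L$ be a factorial language. Call a word \emph{extendable} if it occurs in a bi-infinite word whose factors are all in $\mathcal L$. For every $N$ there is $C$ such that, after deleting $C$ letters at each end of a word of $\mathcal L$, all factors of length $N$ are extendable. If $\mathcal L$ grows exponentially, so does the set of extendable words.
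\end{lemma}
\begin{proof}
The first claim is compactness. If $e$ words of length $N$ are extendable, cutting into blocks of length $N$ shows that $\mathcal L$ has $O(e^{n/N})$ words of length $n$. So $e\ge\lambda^N$, where $\lambda$ is the growth rate of $\mathcal L$.
\end{proof}

A \emph{triple} $(x,y,z)$ is a factor $c^xMc^yMc^z$ whose three displayed powers are runs.

\begin{lemma}\label{triple}
Let $v$ be a bi-infinite binary word with no $000$, no $111$ and no periodic tail. Then $v$ contains an overlap if and only if it has a triple other than $(1,2,1)$. In that case it has a triple $(2,1,z)$ or $(1,2,2)$.
\end{lemma}
\begin{proof}
The first, middle and last letters of an overlap lie in runs forming a triple with $y<x+z$, and conversely. If $x=y$, then the run before $c^x$ and the last runs of the two copies of $M$ form a triple $(x',y',y')$, again different from $(1,2,1)$. Since there is no periodic tail, repeating this step leads to a triple with $x\ne y$.
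\end{proof}

Let $\Phi=AABA.AABBA$. It is divisible by $P_1$, $P_2$, $P_3$ and $U_2$. For a non-empty word $\alpha$ and $y\ge1$, the choice $A=\alpha$, $B=\alpha M\alpha^{y-1}$ shows that
\begin{equation}\label{phi}
\alpha^3M\alpha^yM\alpha^y\ \text{ contains an occurrence of }\Phi.
\end{equation}

\begin{lemma}\label{nozz}
If $w$ avoids $\Phi$, $00$ and fourth powers, then it contains $101011$.
\end{lemma}
\begin{proof}
Consider the lengths of the runs of $1$'s. If none is $1$, then by~\eqref{phi} a $3$ is never followed by a $2$, and $w$ has a periodic tail. So some length is $1$, and some length $1$ is followed by a larger one.
\end{proof}

A \emph{match at distance $d$} in a sequence $r$ is a position $i$ with $r_i=r_{i+d}$. The images of the letters under a morphism are its \emph{blocks}. Offsets in a block start at $0$.

\begin{lemma}\label{gap}
Let $g$ be a $q$-uniform morphism whose blocks begin with the same letter. Suppose that distinct blocks share prefixes of length at most $\ell_1$ and suffixes of length at most $\ell_2$, where $\gamma=q-\ell_1-\ell_2\in\{2,3\}$. If $s$ is square-free and $q\mid d$, then $g(s)$ has at most $d-\gamma$ consecutive matches at distance $d$. If $\gamma=2$ and equality holds, the next two positions are the offsets $\ell_1,\ell_1+1$ of a block attaining both bounds.
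\end{lemma}
\begin{proof}
Between two mismatches in the same block there are at most $q-3$ positions. Any other maximal stretch of matches consists of at most $\ell_2$ positions, at most $d/q-1$ whole blocks, and at most $\ell_1$ positions.
\end{proof}

\section{Polynomial formulas}\label{poly}

We use two kinds of codings of a binary word $v$.
\begin{itemize}
\item For $s_0,s_1\in\{1,2\}$, the coding $D_{s_0s_1}$ replaces every run $c$ by $c^{s_c}$ and every run $cc$ by $ccc$. It applies when $v$ has no longer run.
\item For $k\in\{2,3\}$, the coding $T_k$ replaces every letter $c$ by $c^k$, inserts $\bar c$ between consecutive letters $c,c$, and inserts $\bar cc$ between consecutive letters $c,\bar c$.
\end{itemize}
Let $\xx=D_{22}(v)$, where $v$ is a bi-infinite word with the same factors as $\tm$. By Lemma~\ref{triple}, every triple of $\xx$ is $(2,3,2)$.

\subsection{Avoidability}

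Consider a word whose runs have length $2$ or $3$, and a square $BB$ in it with $|B|>1$. Call the square \emph{rigid} if, for some letter $d$, it has one of the following types.
\[
\begin{array}{c|cccc}
 & B\text{ begins with} & B\text{ ends with} & BB\text{ is preceded by} & BB\text{ is followed by}\\\hline
\mathrm{I} & d\bar d & \bar ddd & \bar dd & \bar d\bar d\\
\mathrm{II} & dd\bar d & \bar dd & \bar d\bar d & d\bar d\\
\mathrm{III} & dd\bar d & d\bar d\bar d & \bar dd & \bar dd
\end{array}
\]

\begin{lemma}\label{rigid}
A square that is not rigid extends to a triple of the same period other than $(2,3,2)$. If all occurrences of $BB$ are rigid, then there is no $A$ such that $AA$, $ABB$ and $BBA$ are factors.
\end{lemma}
\begin{proof}
If $B$ begins and ends with $d$, the square extends to a triple, and $(2,3,2)$ gives type I or II. Suppose that $B$ begins with $d$ and ends with $\bar d$. If $BB$ is preceded by $\bar d$ or followed by $d$, shifting it by one letter gives a triple whose middle run is no longer than one of the others. Otherwise the type is III.

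The type depends only on $B$. In each type, the last two columns force $A$ to begin and end with different letters, and then force a single in $AA$.
\end{proof}

\begin{lemma}\label{xavoids}
The word $\xx$ avoids $P_1$, $P_2$ and $P_3$.
\end{lemma}
\begin{proof}
In an occurrence, $A$ and $B$ are roots. They are not both letters, since $\xx$ has no single and no run of length $4$. All squares of period greater than $1$ are rigid.

Both $P_1$ and $P_3$ contain $AA$, $ABB$, $BBA$ and $ABA$. By Lemma~\ref{rigid}, $B$ is a letter $c$. Then $A$ has $cc$ at neither end, so it has type I or II with $d=\bar c$, and $ABA$ contains a single.

Consider $P_2$. If $B$ is a letter $c$, then $AA$ is followed by $cc$, so $A$ has type I with $d=\bar c$ and $ABA$ contains a single. If $B$ has type II, then $A$ ends with $\bar d$, and it begins with $d$ because $BA$ has no single. So $A$ has type III and $AA$ is followed by $\bar d$, which is not the first letter of $B$. If $B$ has type I or III, then $AA$ ends with $\bar dd$, so $A$ has type II. Then $B$ begins with $d\bar d$, so it has type I and $BA$ contains $d^4$.
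\end{proof}

\subsection{The avoiding words}

\begin{lemma}\label{struct}
If $w$ avoids $P_1$, then $w=D_{s_0s_1}(v)$. If $w$ avoids $P_2$, then $w=D_{22}(v)$ or $w=T_2(v)$. If $w$ avoids $P_3$, then $w=D_{22}(v)$. In every case $v$ is overlap-free.
\end{lemma}
\begin{proof}
We first obtain the codings, with $v$ free of $000$ and $111$.

\emph{Formula $P_1$.} Suppose that a triple has $x+z\ge y+2$. Write $y=i+j$ with $0\le i<x$ and $0\le j<z$. Then $(A,B)=(c,c^iMc^j)$ is an occurrence. Thus
\begin{equation}\label{conc}
\text{every triple of $w$ satisfies }x+z\le y+1.
\end{equation}
If $00$ were absent, any three consecutive runs of $1$'s would form a triple, and a shortest such run next to a longer one would violate~\eqref{conc}. So $00$ occurs, and $(A,B)=(0,1)$ shows that $010$ and $0110$ do not both occur. The same holds with the letters exchanged, so $w=D_{s_0s_1}(v)$.

\emph{Formula $P_2$.} If $0011$ occurs, then $010$ is absent. So $1100$ occurs, $101$ is absent, and $w=D_{22}(v)$. The same holds if $1100$ occurs. Otherwise, of two adjacent runs one is a single. If $000$ occurs, then $A=0$ with $B=01$ and $B=010$ excludes $000101$ and $00010010$. So every $000$ is followed by $1000$, a periodic tail. Hence runs have length at most $2$. If $00$ occurs, so does $0100$, and $(A,B)=(0,10)$ excludes $001010$. By symmetry, consecutive runs of length $2$ are separated by one or two singles, that is, $w=T_2(v)$. A factor $ccc$ of $v$ would give $(c\bar cc)^4$.

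\emph{Formula $P_3$.} If $00$ and $11$ occur, then taking letters for $A,B$ excludes $0010$ and $1101$. Every single is then preceded by a single, so there is none and $w=D_{22}(v)$. Suppose that $00$ is absent. By Lemma~\ref{nozz}, $(A,B)=(1,01)$ excludes $11011$. Then $111$ would be followed by $0101$, contrary to~\eqref{phi}. So $w$ consists of words $p=011$ separated by one or two copies of $q=01$. Both separations occur, as $w$ is not periodic. Since $q$ is a prefix of $p$, $(A,B)=(q,pq)$ is an occurrence.

\medskip
Now suppose that $v$ has an overlap. The runs $c$ and $cc$ of $v$ appear in $w$ as $\alpha^s$ and $\alpha^3$. Here $(\alpha,s)=(c,s_c)$ for $D_{s_0s_1}$, and $(\alpha,s)=(c\bar cc,2)$ for $T_2$. By Lemma~\ref{triple}, $w$ contains $\alpha^3M\alpha^sM\alpha^s$ or $\alpha^sM\alpha^3M\alpha^3$.

For $P_2$, we reverse $w$ beforehand, so that it avoids $ABA.BBAA$. We have $s=2$, and $A=\alpha$ gives an occurrence with $B=\alpha^2M$ in the first case and $B=\alpha^2M\alpha$ in the second.

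For $P_1$ and $P_3$, the first case is excluded by~\eqref{phi}. If $s=2$, the second is excluded by $(A,B)=(\alpha,\alpha M\alpha^2)$.

There remains a triple $cMc^3Mc^3$ in a word avoiding $P_1$. Let $r$ and $t$ be the lengths of the runs before and after it, and $m$ the length of the first run of $M$. Since $(m,m,t)$ is a triple, \eqref{conc} gives $t=1$. If $m=1$, then $(A,B)=(\bar cc,Mc^3)$ is an occurrence. If $r=1$, then $(A,B)=(c\bar c,cMcc)$ is one. So $r=m=3$ and $w$ contains $\bar c^3c\bar c^3$. Applying~\eqref{conc} twice shows that the two runs before this factor are singles. This gives a triple $\bar cc\bar c^3c\bar c^3$ with $m=1$, which we have just excluded.
\end{proof}

\subsection{Counting finite words}

Let $W$ be a finite word avoiding $P_1$, $P_2$ or $P_3$. Fix a large $N$. By Lemmas~\ref{compact} and~\ref{struct} and Theorem~\ref{known}(a), after deleting boundedly many letters at each end, every factor of length $N$ occurs in one of the five codings of $\tm$. The five codings have different run lengths, so they have no long factor in common. Hence, up to boundedly many letters at each end, $W$ is one of the five codings of a word $v$ whose factors of length at most $70$ occur in $\tm$.

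Suppose that $v$ has a factor of exponent at least $7/3$, with period $p$. Then $p\ge30$, so its first ten letters reappear at distances $p$ and $2p$. These letters contain some $\bar ccc\bar c$. Thus $W$ contains a factor $\alpha^3M\alpha^3M\alpha^3$, contrary to~\eqref{phi}. By Theorem~\ref{known}(b), there are polynomially many $v$, hence polynomially many $W$. With Lemma~\ref{xavoids}, this proves that $P_1,P_2,P_3$ are polynomial.

\section{Exponential formulas}\label{expo}

Let $u$ be any bi-infinite binary word whose roots are among $0,1,01$, and let $s$ be any bi-infinite square-free ternary word. By Theorem~\ref{known} and Lemma~\ref{compact}, both families have exponentially many factors. The codings that we apply to them preserve this.

\subsection{The formulas $E_7$, $E_8$, $E_9$ and $E_{10}$}

The case of $E_{10}$ is Theorem~\ref{known}(c). For $E_7$, cut a word avoiding $AABBCABBA$ into blocks of length $N$. A block containing an occurrence of $E_7$ appears at most twice, so all but boundedly many blocks avoid $E_7$. Counting as in Lemma~\ref{compact} transfers Theorem~\ref{known}(e) to $E_7$.

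The word $u$ avoids $E_8$, since $AB$ and $BA$ cannot both be $01$. An occurrence of $E_9$ has $BA=01$, so it requires $1101$. Avoiding $1010$, $1111$, $110110$ and $011011$ forces $1101$ to extend to $011101110$, which contains a forbidden square.

\subsection{The formulas $E_5$ and $E_6$}\label{sY}

We start with two remarks on words whose runs have length $1$ or $3$. First, a factor containing both letters reappears only at even distances. Second, say that a run of length $3$ \emph{belongs} to an occurrence of a factor if at least two of its letters lie in that occurrence. In a factor $BB$, $B0101B$ or $B1010B$, the runs belonging to the two copies of $B$ are consecutive among the runs of length $3$.

Let $w=T_3(u)$. It has no run of length $2$, and no factor $0011$, $1100$, $01010$ or $10101$. The runs belonging to a root of $w$, if there are any, spell a root of $u$. So a root of $w$ is a letter, $01$, $10$, a rotation of $0001$ or $0111$, or a word of length $10$ coming from $0101$. Likewise $w$ has no fourth power.

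An occurrence of $E_5$ or $E_6$ therefore has $A\ne B$, and $A,B$ are not both letters. Both formulas contain $AAB$, $ABB$, $BBA$ and $BAA$, a set that is symmetric in $A$ and $B$. Up to exchanging variables or letters, there are four cases.
\begin{itemize}
\item $B=01$. Then $BB$ is preceded by $00$ and followed by $11$, so $AA$ contains $0011$.
\item $A=c$ and $|B|\ge4$. Since $ccB$ and $Bcc$ are factors, $B$ begins with $\bar cc$ or $c\bar cc$, and ends with $c\bar c$ or $c\bar cc$. So $BB$ contains a run of length $2$ or $c\bar cc\bar cc$.
\item $|B|=10$ and $|A|\ge4$. In $u$, the factor $0101$ occurs only inside $001011$. So $BB$ is one of the three squares of period $10$ in $0001(0001011101)^211$. The contexts to its left and right are $(00,0111)$, $(000,111)$ or $(0001,11)$. So $AA$ contains $0011$.
\item $|A|=|B|=4$. The factor $AAB$ forces $(A,B)$ to be $(0001,0111)$, $(0010,1110)$, $(1000,1011)$, or the complement of one of these pairs. This list never contains both $(A,B)$ and $(B,A)$, so $BBA$ is not a factor.
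\end{itemize}

\subsection{The formulas $E_2$ and $E_4$}\label{sX}

Write $S$ and $L$ for runs of length $2$ and $3$. Since $\tm$ is the image of a cube-free word under $\mu^2$, the runs of $\xx$ spell $\prod SSL^{k_i}$ with $k_i\in\{1,3\}$. Let $\beta=0011100011$. The word $0\beta\beta1$ has runs $L^3SSL^3$ and occurs in $\xx$ with bounded gaps, since it comes from $\mu^2(1100)$. Its occurrences are disjoint. Let $w$ be obtained by replacing any set of them by $0\beta\beta\beta1$. This inserts a term $2$ between two terms $3$ of $(k_i)$. These words $w$ have exponentially many factors in total.

\emph{The root of a non-rigid square is a rotation of $\beta$.} Short runs come in pairs, which rules out the triple $(3,2,3)$. So, by Lemma~\ref{rigid}, a non-rigid square gives a square of even period in the sequence of runs. Such squares correspond to factors $aKbKa'$ of $(k_i)$ with $a+a'\ge b$ and $b+\sum K$ even, where $a,b,a'$ are terms and $K$ may be empty. The word $\xx$ has no such square. Now erase the terms $2$. If $b\ne2$, we get a factor of the same kind for $\xx$. If $b=2$ and $K$ is non-empty, we get a non-empty factor $K'K'$ with $\sum K'$ even, which is also impossible. So $b=2$ and $K$ is empty, as claimed.

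If $B$ is a rotation of $\beta$, then $BB$ contains $SLLS$ unless it is the middle of $0\beta\beta1$. So $BB$ always lies within the $\beta$'s of a factor $00110\beta^j10011$ with $j\in\{2,3\}$. In particular $w$ has no fourth power.

Both $E_2$ and $E_4$ contain $AA$, $ABB$, $BBA$ and $BAB$. Consider an occurrence. Then $A\neq B$, and $A,B$ are not both letters.

Suppose that $B=c$. The factors $ccA$, $Acc$, $cAc$ and $AA$ force $A$ to begin with $c\bar c$ and end with $\bar cc$. So $AA$ is not rigid, and $A$ is $0111000110$ or $1001110001$. Then $Acc$ or $ccA$ contains $LSL$, which is absent.

By Lemma~\ref{rigid}, $B$ is therefore a rotation of $\beta$. Write $\beta=\beta_t\beta'_t$ with $|\beta_t|=t$. The square $BB$ is preceded by $00110\beta_t$ in $ABB$ and followed by $\beta'_{t'}10011$ in $BBA$, where $t=t'$ or $\{t,t'\}=\{0,10\}$. Note that $0\beta1$ has runs $L^4$, so it is absent.
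\begin{itemize}
\item $t=t'$. Since $AA$ does not contain $0\beta1$, comparing the two contexts leaves two options. Either $A$ is a letter, and $BAB$ contains $LSL$ or a run of length $4$. Or $t\in\{3,4,6,7\}$, $A$ is a rotation of $000111$, and $BAB$ contains $L^4$.
\item $(t,t')=(0,10)$. Then $AA$ contains $1010$.
\item $(t,t')=(10,0)$, so $B=\beta$. If $|A|\le10$, then $A$ is a proper border of $\beta$, so $A=0011$ and $BAB$ contains $S^4$. Otherwise $A$ begins with $\beta1$ and ends with $11$. Then $AA$ is rigid of type III, so it is preceded by $0$, which gives $0\beta1$.
\end{itemize}

\subsection{The formulas $E_{11}$ and $E_{13}$}\label{sZ}

Let $k$ be the image of $s$ under the morphism with blocks $100221$, $100122$, $102201$, and let
\[
w=\prod_i 000\,(10)^{k_{2i}}\,111\,(01)^{k_{2i+1}}.
\]
We call the $k_i$ \emph{gaps}. In a block, $1$ occurs at an even offset only at offset $0$, and $0$ occurs at an odd offset only at offset $1$. So if $3\nmid n$, there are at most two consecutive matches at distance $2n$, and there is visibly none at distance $2$. If $3\mid n$, Lemma~\ref{gap} applies with $(\ell_1,\ell_2)=(3,1)$. In all cases,
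\begin{equation}\label{zm}
k\text{ has at most $2n-2$ consecutive matches at distance }2n.
\end{equation}

We use the remarks of Section~\ref{sY}. Suppose that $BB$, $B0101B$ or $B1010B$ is a factor and that $B$ contains $00$ or $11$. The runs of length $3$ alternate between the two letters, so an even number $2n$ of them belong to $B$. The $2n-1$ gaps between them contradict~\eqref{zm}. Hence the roots are $0,1,01,10$.

Both formulas contain $ABA$ and $BAAB$. If $|A|=2$, then $B$ is alternating by the above. Since $ABA$ has no run of length $2$, $B$ is a power of $A$, and $BAAB$ contains $A^4$, which is absent. So $A$ is a letter $c$, and $BccB$ forces $B$ to contain both letters. For $E_{11}$, the factors $BcB$ and $BccB$ now repeat $B$ at distances of both parities, which is impossible.

For $E_{13}$, we have $B=cM$ or $B=Mc$, where $M$ begins and ends with $\bar c$. In both cases $c^3Mc^3$ and $Mc^3M$ are factors. The first gives a factor $K=a_1\cdots a_{2n}$ of $k$. The second gives a factor
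\[
a_1'a_2\cdots a_{2n}\;a_1\cdots a_{2n-1}a_{2n}'\qquad\text{with }a_1'\ge a_1,\ a_{2n}'\ge a_{2n},
\]
starting at a position of the same parity as $K$. By~\eqref{zm} both inequalities are strict, so $a_1,a_{2n}\le1$. There are $2n-2$ consecutive matches, which leaves three cases.
\begin{itemize}
\item $3\mid n$. Lemma~\ref{gap} gives $a_{2n}a_1=22$.
\item $n=2$. The matches are at offsets $4,5$, so $a_4a_1=10$ starts a block. Then $K=0a_2a_31$ starts at an odd offset, hence at offset $1$, and puts a $1$ at offset $4$.
\item $n=1$. Then $a_1a_2$ and $a_2a_1$ start at offsets of opposite parities. But two consecutive gaps in $\{0,1\}$ are equal exactly when the first has an odd offset.
\end{itemize}
Each case is a contradiction.

\subsection{The formulas $E_1$ and $E_3$}

Let $r$ be the image of $s$ under the morphism with blocks
\[
3212132332,\qquad 3212133232,\qquad 3212123323.
\]
Let $w$ have run lengths $r$, each block starting with a run of $0$'s. Then $w$ has no $010$ or $11101$, and $r$ has no $22$ or $333$.

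Suppose that a root $B$, read cyclically, has $d\ge4$ runs. Then $r$ has $d-2$ consecutive matches at distance $d$. If it has no more, then the boundaries of $B$ in the middle of $BB$ are run boundaries, and the runs containing the first and last letters of $BB$ are at least as long as their counterparts in the middle.

If $10\nmid d$, the $1$'s at offsets $2$ and $4$ allow at most five consecutive matches, and at most three for $d\in\{4,6\}$. So $d=4$. The only two consecutive matches at distance $4$ are at offsets $6,7$ of the second block, and there the last run has length $1$ against $3$. If $10\mid d$, Lemma~\ref{gap} with $(\ell_1,\ell_2)=(6,2)$ shows that the unmatched runs are $23$ against $32$, so one of the two inequalities fails.

Thus a root is a letter or a rotation of some $0^i1^j$. By the absent factors, it is a letter or a rotation of $011$, $00011$ or $00111$. All roots have odd length, so $w$ avoids $E_3$.

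For $E_1$, let $C$ be the longer of the roots $A,B$ and let $C'$ be the other. Both $CC'C$ and $C'CC'$ are factors. Each block codes $22$ letters. Its runs of $0$'s start at offsets $0$, $5$, $8$, $11$ or $12$, and $17$. Its runs of $1$'s start at offsets $3$, $6$, $9$, $14$ or $15$, and $19$ or $20$. From these offsets we read the maximal factors that contain both letters and reappear at a small even distance.
\[
\begin{array}{c|l}
4 & 110\ \text{(only in $1101110$)}\\
6 & 011,\ 0011,\ 0110,\ 1100\\
8 & 011,\ 110,\ 0110\\
10 & 011,\ 110,\ 1100,\ \text{and } 11000110\ \text{(only in $(11000)^3110$)}
\end{array}
\]
In particular $w$ has no fourth power, so $C\ne C'$. This rules out $|C|=5$. If $|C|=3$ and $|C'|=1$, then $C'CC'=11101$. If $|C|=|C'|=3$, then $CC'$ or $C'C$ contains $1111$, $11101$ or $010$. If $|C|=1$, then $010$ occurs. So $w$ avoids $E_1$.

\subsection{The formula $E_{14}$}

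Let $w$ be the image of $s$ under the morphism with blocks
\[
0001110101,\qquad 0000111101,\qquad 0000101111.
\]
Its runs have length $1$, $3$ or $4$, and those of length at least $3$ alternate between the two letters. The factor $1000$ occurs only at block boundaries. So Lemma~\ref{gap} with $(\ell_1,\ell_2)=(5,3)$ gives:
\begin{enumerate}
\item[(i)] If $XYX$ is a factor, $|Y|\le2$ and $X$ contains $1000$, then $Y=11$ and $X$ begins with $101$.
\end{enumerate}
After deleting the leading zeros, no block is a prefix or a suffix of another. Hence:
\begin{enumerate}
\item[(ii)] If $0^eM0^fM0^{e'}$ is a factor, where $f\ge3$ and $M$ begins and ends with $1$ and has no $000$, then $e,e'\le1$.
\end{enumerate}
By (i), a root has no $1000$. Unless it is a power of a letter or of $01$ or $10$, it contains $000$ cyclically. It is then $0^eM0^{e'}$ with $e+e'\ge3$, contrary to (ii). So the roots are $0,00,1,11,01,10$.

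Write $ABAAB=XAX$ with $X=AB$. By (i), $X$ has no $1000$. Since $w$ has no fifth power, $X$ contains both letters.
\begin{itemize}
\item $A\in\{0,00\}$. Write $X=0^eM0^{e'}$ with $M$ as in (ii). Then $A=0$ and $e=e'=1$, so the middle run is the $000$ of the first block. Thus $M\in\{111,11101,1110101\}$, but $0M$ is a suffix of neither of the other blocks.
\item $A\in\{1,11\}$. Write $X=1^eM1^{e'}$, where $M$ begins and ends with $0$. Then $M$ has no $000$, so the middle run is the $1111$ of the third block and $M=0$, $e=1$, $e'=2$. But this run is followed by $000$, not by $011$.
\item $A\in\{01,10\}$. If $B$ is alternating, then it is a power of $A$, since there is no run of length $2$. This gives $A^5$. Otherwise $B$ contains $00$, because the long runs alternate. Then $X$ ends with $100$, and $XAA$ contains $1000101$ or $1001$. Both are absent.
\end{itemize}

\subsection{The formula $E_{12}$}\label{sV}

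Call $\pc{iej}=0^i(10)^e1^j$ a \emph{piece}. Let $w$ be the image of $s$ under the $57$-uniform morphism with blocks
\[
\pc{312}\pc{222}\pc{3e_13}\pc{2e_22}\pc{3e_33}\pc{2e_42}\pc{323},\qquad e_1e_2e_3e_4\in\{1122,\,2112,\,2211\}.
\]
It has no factor $0000$, $1111$, $0011$, $0100$ or $1101$, and no alternating factor of length $7$. Call a run \emph{long} if it is not a single. Say that a run is \emph{inside} $X$ if it lies in $X$ together with its two neighboring letters.

\begin{lemma}\label{near}
Let $XYX$ be a factor of $w$ with $|Y|\le2$ and a long run inside $X$. Then $Y$ is non-empty, and $YYX$ or $XYY$ is not a factor.
\end{lemma}
\begin{proof}
The lengths of the long runs form the periodic sequence with period $32\,22\,33\,22\,33\,22\,33$. The shift by $|XY|$ moves the long runs by some $2n$ places. At most two long runs between the first letter of $XYX$ and its last letter are inside neither copy of $X$ while lying between runs that are. So this sequence has $\max(1,2n-2)$ consecutive matches at distance $2n$. For $n\equiv1,\dots,6\pmod7$, its longest stretches of matches have lengths $1,8,4,4,8,1$. Hence $n\in\{1,2,3,5\}$ or $7\mid n$.

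If $7\mid n$, then $57$ divides $|XY|$, and Lemma~\ref{gap} with $(\ell_1,\ell_2)=(30,24)$ gives $|Y|\ge3$. If $n\in\{3,5\}$, the two unmatched runs are those of $\pc{312}$. Its $000$ is compared with $00$ and its $11$ with $111$, so $Y$ contains $010$. Both cases are impossible.

Extend $X$ as far as the period allows, obtaining $X'Y'X'$. If $n=1$, the matched run is the $11$ of $\pc{312}$ or the $000$ of the preceding piece. Then $(X',Y')$ is
\[
(0101100,\ 1)\quad\text{or}\quad(11000101,\ 01).
\]
If $n=2$, pieces $2$ to $5$ of a block are compared with pieces $4$ to $7$. They coincide only for piece $5$ of the first block and piece $2$ of the third. There $(X',Y')$ is
\[
(01011000101011100,\ 1)\quad\text{or}\quad(1100101011000101,\ 01).
\]
Elsewhere $X$ lies in a word $010\,1^j0^i\,101$ of length $11$, whereas $|XY|\ge14$.

If $Y'=01$, then $Y=01$ and $XYY$ ends with $(01)^4$. If $Y'=1$, then $Y$ is $1$, $01$ or $10$, and $YYX$ begins with $1101$, $(01)^4$ or $1010101$ respectively.
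\end{proof}

So no long run is inside a root $B$. Suppose that $B$, read cyclically, has a long run. As $0100$ and $1101$ are absent, it has one of each letter, and so $B=\pc{iej}$. Then $w$ has consecutive pieces $\pc{i'ej}\pc{iej'}$ with $i'\ge i$ and $j'\ge j$. But consecutive pieces with the same $e$ are $\pc{2e2}$ and $\pc{3e3}$ in some order. Hence the roots are $0,1,01,10$.

In an occurrence of $E_{12}$, Lemma~\ref{near} shows that no long run is inside $B$.
\begin{itemize}
\item $A=0$. By $AABA$ and $ABAA$, we have $B=0^aM0^b$, where $a,b\le1$ and $M$ begins with $10$ and ends with $11$. Since no long run is inside $B$, we get $b=0$ and $M=(10)^e1^j$. Since $1101$ is absent, $BAB$ forces $a=1$. Now $AABA$ contains the piece $\pc{3ej}$, and $BAB$ has the run $1^j$ followed by a piece $\pc{2ej'}$ with $j'\ge j$. So $j=2$ and $e=1$. But a run $11$ is never followed by $\pc{212}$.
\item $A=1$. Symmetrically, $B=0^i(10)^e1$. Then $ABAA$ contains the piece $\pc{ie3}$, so $i=3$. Now $BAB$ has a piece $\pc{3e2}$ followed by $000$, which never happens.
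\item $A=01$. As $0011$ is absent, $B$ begins with $0$ or ends with $1$. In the first case $AABA$ forces $B$ to begin with $011$, so $B=01^j$ and $ABAA$ contains $1101$. In the second case, symmetrically, $AABA$ contains $0100$.
\item $A=10$. Then $B$ begins with $11$ and ends with $00$, so $B=1^j0^i$. By $AABA$, the runs $1^j0^i$ follow $1010$, so $(j,i)\ne(2,2)$. Thus the piece $\pc{i1j}$ in $BAB$ is $\pc{312}$ or $\pc{313}$, and it is followed by $000$. This never happens.
\end{itemize}

\section{Unavoidable formulas}\label{unav}

By compactness, it suffices to derive a contradiction from a bi-infinite word $w$ avoiding the formula.

\paragraph{Formula $U_1$.} The word $w$ is cube-free. If $00$ is absent, two consecutive runs of $1$'s of equal length give $(10)^3$ or $(101)^3$. If $010$ is absent, two consecutive runs of $0$'s of equal length give $(110)^3$ or $(0110)^3$. In both cases the lengths alternate and $w$ is periodic. So $w$ contains $00$, $010$ and their complements, and $(A,B)=(0,1)$ is an occurrence.

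\paragraph{Formula $U_2$.} If $00$ is absent, Lemma~\ref{nozz} gives the occurrence $(A,B)=(1,01)$. So $00$ and $11$ occur, which excludes $0110$ and $1001$. The runs thus have length $1$ or $3$; write them $S$ and $L$. By~\eqref{phi}, $LSSS$ and $LLSL$ are absent. So $SS$ occurs, since otherwise $w$ has a periodic tail. By symmetry, $w$ contains $00010111$. Then $(A,B)=(01,1)$ excludes $011101$, so $w$ is a concatenation of $0001$, $000111$ and $00010111$. As $LLSL$ is absent, the first word can only be preceded by itself, so it does not occur. The sequence of the other two words contains a square, contrary to~\eqref{phi}.

\paragraph{Formula $U_4$.} We write it as $AABB.BBA$. Taking letters for $A,B$ excludes $0011$ and $1100$. With $B=1$, the choices $A=01$ and $A=101$ exclude $010111$ and $10110111$. So every $111$ is preceded by $1110$, and hence runs have length at most $2$. If $00$ occurs, so does $10100$, since otherwise every $00$ is preceded by $001$. Then $(A,B)=(0,10)$ excludes $001010$. By symmetry $w=T_2(v)$, where $v$ contains $01$ and $10$. Now $(A,B)=(010,1)$ is an occurrence.

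\paragraph{Formula $U_6$.} Let $(r_i)$ be the run lengths. We claim that
\begin{equation}\label{mono}
r_{i+1}\le r_{i-1}\quad\text{implies}\quad r_{i+2}\le r_i.
\end{equation}
Since the $r_i$ are bounded, the premise holds for some $i$, hence for all larger $i$, and $w$ has a periodic tail.

Suppose that~\eqref{mono} fails, with $m=r_{i+1}$ and $y=r_i$. Then $w$ contains $\bar c^mc^y\bar c^mc^{y+1}$, which is $BABAA$ for $(A,B)=(c,\bar c^mc^{y-1})$. If $y\ge2$ or $m=1$, then $AAB$ is a factor too. So~\eqref{mono} holds in these cases, and in particular no two singles are adjacent. If $y=1$ and $m\ge2$, then $AAB=cc\bar c^m$ is absent. Every run of $\bar c$ of length at least $m$ is then preceded by a single, and this single by a run of length at least $2$. That run is at least as long as the one we started from, by the cases already settled. This gives a periodic tail on the left.

\paragraph{Formula $U_8$.} With $A=0$, the choices $B=1,11,111,01,0111$ give the following facts, and their complements hold too.
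\begin{enumerate}
\item[(i)] None of the pairs $\{0010,1001\}$, $\{00110,110011\}$, $\{00010,010001\}$ consists of two factors of $w$.
\item[(ii)] The words $11100111$, $000100$ and $111000111$ are absent.
\end{enumerate}
If $1001$ and $0110$ both occur, then $0010$ and $1101$ are absent, so there is no single. Then $00110$ and $110011$ occur, contrary to (i). So we may assume that $0110$ is absent. We claim that, up to complement, $w$ contains
\[
0^{e-1}111\,(01)^m\,0^e\,111010\qquad\text{with }e\in\{2,3\},\ m\in\{1,2\}.
\]
Then $(A,B)=(10,\,0^{e-1}11(10)^{m-1})$ is an occurrence. The bound $m\le2$ is automatic, since $(10)^4$ is absent.

If $1001$ occurs, then by (i) every run $00$ or $000$ is followed by $111$. By (ii), every $111$ is followed by $010$. A run $00$ then gives the claim with $e=2$. Otherwise the runs have length $1$ or $3$; write them $S$ and $L$. By (i) and (ii), $SLS$, $LSL$ and $LLL$ are absent, so the $L$'s come in pairs. By symmetry $0100011101$ occurs, and then (i) excludes the pairs $111000$. So $w$ is a concatenation of words $000111(01)^m$ with $m\ge1$, which gives the claim with $e=3$.

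\paragraph{Formulas $U_3$ and $U_5$.} Up to symmetry they divide $P_3$. By Lemma~\ref{struct}, $w$ has the same factors as $\xx$. The factors $10100$, $01100110$ and $001100$ of $\tm$ give the occurrences $(A,B)=(1100,0)$ of $U_3$ and $(A,B)=(001110,0)$ of $U_5$.

\paragraph{Formula $U_7$.} It divides $P_1$, so $w$ has the same factors as some $D_{s_0s_1}(\tm)$. If $s_c=2$ for some $c$, the factors $\bar cc\bar cc$ and $\bar ccc\bar cc$ of $\tm$ give the occurrence $(A,B)=(\bar c^{\,s_{\bar c}}c,\,c)$. If $s_0=s_1=1$, the factors $\mu^2(0011)$ and $\mu^2(001011)$ of $\tm$ give the occurrence $(A,B)=(1100,\,0111010001)$.

\paragraph{Formula $U_9$.} Every binary word of length $4$ contains a square. So some square $AA$ occurs infinitely often in $w$, and $w$ contains $AABAA$.

\section{The lists are complete}\label{complete}

We work up to symmetry. Let $f$ be a binary formula divisible by no $P_i$ and no $E_i$, and let $F$ be the set of factors of its fragments. We show that $f$ divides some $U_i$. By $E_{10}$, the set $F$ contains no cube. If it has no word of length $4$, then $f$ divides $U_1$. Otherwise there are four cases, and in each we assume that the earlier ones do not apply.

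\begin{enumerate}
\item $AABB\in F$. Then $P_2$ excludes $ABA$ and $BAB$, $E_7$ excludes $ABBA$ and $BAAB$, and $E_5$ excludes one of $BBA$, $BAA$. So $f$ divides $U_4$.

\item $BAAB\in F$. If $BB\in F$, then $P_1$ excludes $BAB$, $E_4$ excludes $ABA$, and $E_6$ excludes one of $ABB$, $BBA$. So $f$ divides $U_2$. If $BB,ABA\notin F$, then $f$ divides $U_7$. If $BB\notin F$ and $ABA\in F$, then $E_{11}$ excludes $BAB$, $E_{13}$ excludes one of $AABA$, $ABAA$, and $E_{14}$ excludes $ABAAB$ and $BAABA$. So $f$ divides $U_8$.

\item $AABA\in F$. Then $E_9$ excludes $BABA$. If $BB\in F$, then $E_1$ excludes $BAB$, $E_2$ excludes $BAA$, and $P_3$ excludes one of $ABB$, $BBA$. So $f$ divides $U_3$ or $U_5$. If $BB,ABAA\notin F$, then $f$ divides $BAA.AABAB$, the reverse of $U_6$. If $BB\notin F$ and $ABAA\in F$, then $E_{12}$ excludes $BAB$, so every fragment is a factor of $AABAA$. Since $B$ appears twice, $f=U_9$.

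\item $ABAB\in F$. Then $E_8$ excludes $BABA$, and $E_3$ excludes one of $AA$, $BB$. So $f$ divides $U_6$.
\end{enumerate}

It remains to see that no formula of Theorem~\ref{main} divides another one in the same list. For morphisms that only rename the variables, this is seen by comparing fragments. A morphism sending both variables to the same variable creates a cube, so the target is $AAA$, and then so is the source. Suppose that some image has length at least $2$. The source is $AAA$, or $U_1$, or has a fragment of length at least $4$ containing both variables. In each case some fragment has an image of length at least $6$, or an image of length $5$ that begins and ends with the same variable or the same pair of variables. No listed fragment is that long, and the only two of length $5$, $ABAAB$ and $BABAA$, fail this test, except that $ABAAB$ begins and ends with $AB$. That exception needs the source $U_1$, which is in the other list. This completes the proof of Theorem~\ref{main}.

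\section{Concluding remarks}

The formula $E_7$ is the one case for which we use an earlier theorem about the same pattern with no short argument known to us. A proof by hand of Theorem~\ref{known}(e) would be welcome.

We have not treated the second theorem of~\cite{OR}, on the growth of six non-minimal formulas. For its two polynomial formulas, it would be natural to try to extend the analysis of $P_2$ in Lemma~\ref{struct}.

\begin{thebibliography}{99}

\bibitem{Bra} F.-J. Brandenburg. Uniformly growing $k$-th power-free homomorphisms. \emph{Theoret. Comput. Sci.} 23 (1983), 69--82.

\bibitem{Cas} J. Cassaigne. \emph{Motifs \'evitables et r\'egularit\'es dans les mots}. PhD thesis, Universit\'e Paris VI, 1994.

\bibitem{GH} W. H. Gottschalk and G. A. Hedlund. A characterization of the Morse minimal set. \emph{Proc. Amer. Math. Soc.} 15 (1964), 70--74.

\bibitem{KS} J. Karhum\"aki and J. Shallit. Polynomial versus exponential growth in repetition-free binary words. \emph{J. Combin. Theory Ser. A} 105 (2004), 335--347.

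\bibitem{O06} P. Ochem. A generator of morphisms for infinite words. \emph{RAIRO Theor. Inform. Appl.} 40 (2006), 427--441.

\bibitem{O10} P. Ochem. Binary words avoiding the pattern AABBCABBA. \emph{RAIRO Theor. Inform. Appl.} 44 (2010), 151--158.

\bibitem{OR} P. Ochem and M. Rosenfeld. Avoidability of formulas with two variables. \emph{Electron. J. Combin.} 24(4) (2017), \#P4.30. arXiv:1606.03955.

\bibitem{RSW} N. Rampersad, J. Shallit, and M.-w. Wang. Avoiding large squares in infinite binary words. \emph{Theoret. Comput. Sci.} 339 (2005), 19--34.

\bibitem{Thue} A. Thue. \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen. \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} 1 (1912), 1--67.

\end{thebibliography}
\end{document}
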